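\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Zeros of Vorob'ev-Yablonski polynomials of every degree]{Sharp confinement of the zeros of Vorob'ev-Yablonski polynomials of every degree via a three-line inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vorob'ev-Yablonski polynomials, second Painlev\'e hierarchy, zero-free regions, vanishing lemma}

\begin{abstract}
The zeros of the rescaled Vorob'ev-Yablonski polynomial $\Q_n(n^{2/3}x)$ are known to fill a curvilinear triangle $\Delta$ as $n\to\infty$. We prove that they lie strictly inside $\Delta$ for every $n\geq1$. For each member of the second Painlev\'e hierarchy we also find the smallest disk that contains the rescaled zeros of all degrees. We show that the outer vertices predicted by Balogh, Bertola and Bothner are limits of zeros, a point left open in their work. The zero-free regions come from an exact $L^2$ inequality for functions holomorphic in three strips, which replaces the local parametrices and small norm estimates of the steepest descent method.
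\end{abstract}
\maketitle

\section{Introduction and statement of results}

For each integer $\alpha=n\geq1$, the second Painlev\'e equation
\begin{equation}\label{PII}
u_{xx}=xu+2u^3+\alpha
\end{equation}
has exactly one rational solution \cite{V,Y}, namely
\begin{equation}\label{rat}
u(x;n)=\frac{\d}{\d x}\ln\frac{\Q_{n-1}(x)}{\Q_n(x)}.
\end{equation}
The Vorob'ev-Yablonski polynomials $\Q_n$ are monic of degree $n(n+1)/2$. They are generated from $\Q_0=1$ and $\Q_1=x$ by
\[
\Q_{n+1}\Q_{n-1}=x\Q_n^2-4\big(\Q_n\Q_n''-(\Q_n')^2\big).
\]
Kametaka \cite{K} gave a bound of order $n^{2/3}$ for their zeros, and Clarkson and Mansfield \cite{CM} observed that the zeros form a triangular pattern. The limiting shape of this pattern was determined by Buckingham and Miller \cite{BM1} and, through a Hankel determinant for $\Q_n^2$, by Bertola and Bothner \cite{BB}.

\begin{definition}\label{star}
Put $x_k=-3\cdot2^{-1/3}e^{2\pi ik/3}$ for $k=0,1,2$. Let $a=a(x)$ be the root of $1+2xa^2-4a^3=0$ that is holomorphic off the segments $[0,x_k]$ and satisfies $a\sim x/2$ at infinity. With $c^2=1+2a^3$, consider the equation
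\begin{equation}\label{edge}
\frac12\ln\left|\frac{1+c}{1-c}\right|-\Re\left(c+\frac{c^3}{3(1-c^2)}\right)=0,
\end{equation}
which does not depend on the sign of $c$. The rays through the points $x_k$ divide the plane into three open sectors. In each of them the solutions of \eqref{edge} form exactly one analytic arc, which joins two of the $x_k$ \cite[Section 2.2]{BM2}. We denote by $\Delta$ the open Jordan domain bounded by the three arcs.
\end{definition}

This is the star shaped region of \cite{BB}. The independent variable of \cite{BM2} is $(3/2)^{1/3}x$. In the notation used there, $S=-(2/3)^{1/3}/a$ and the left side of \eqref{edge} is $\pm\Re\,\mathfrak c$.

It is proved in \cite{BM1,BB} that, for each $\delta>0$, the zeros of $\Q_n(n^{2/3}x)$ lie within distance $\delta$ of $\overline\Delta$ once $n$ exceeds an unspecified threshold. Later work describes the zeros near the edges and the vertices \cite{BM2}, and rederives the interior lattice by exact WKB analysis \cite{BCG}. These results are also asymptotic. Our main theorem removes both the margin $\delta$ and the threshold.

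\begin{theorem}\label{main}
For every $n\geq1$, all zeros of $\Q_n(n^{2/3}x)$ and of $\Q_{n-1}(n^{2/3}x)$ lie in the open region $\Delta$. In particular, all poles of $u(x;n)$ lie in $n^{2/3}\Delta$.
\end{theorem}

Since the rescaled zeros fill $\Delta$ densely \cite{BM1}, no closed set smaller than $\overline\Delta$ contains them for all $n$. By the Hankel identity of \cite{BB}, Theorem \ref{main} also shows that the orthogonal polynomials $\psi_n(\zeta;n^{2/3}x)$ of that paper exist for all $n\geq1$ and all $x\notin\Delta$.

\begin{remark}
Near a vertex, a rescaling of $u(x;n)$ converges to the tritronqu\'ee solution of the first Painlev\'e equation, away from the poles of the latter. Under the same rescaling, $\C\setminus\Delta$ tends to a sector of opening $8\pi/5$ \cite{BM2}. By Theorem \ref{main} and the maximum principle, the tritronqu\'ee solution has no pole in this open sector. This is Dubrovin's conjecture, which Costin, Huang and Tanveer \cite{CHT} proved using explicit approximate solutions. We do not use their theorem.
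\end{remark}

We turn to the hierarchy. For an odd polynomial $V$, write $e^{V(w)}=\sum_{k\geq0}q_kw^k$, let $q_k=0$ for $k<0$, and set
\begin{equation}\label{Dn}
D_n(V)=\det\big[q_{2\ell+1-j}\big]_{\ell,j=0}^{n-1},\qquad D_0(V)=1.
\end{equation}
Up to the order of rows and columns, this is the Jacobi-Trudi determinant of the staircase Schur function. Fix $N\geq1$ and abbreviate
\[
m=2N+1,\qquad \lambda=\frac{2N}{2N+1}.
\]
By \cite{KO} and \cite[Theorem 1.2]{BBB}, the higher Vorob'ev-Yablonski polynomials are
\begin{equation}\label{JT}
\Q_n^{[N]}(x)=\prod_{k=1}^n(2k-1)!!\cdot D_n\Big(xw-\frac{4^N}{m}w^m\Big),\qquad \Q_n^{[1]}=\Q_n.
\end{equation}
Balogh, Bertola and Bothner \cite{BBB} showed that the zeros of $\Q_n^{[N]}(n^\lambda x)$ approach a compact set as $n\to\infty$. They identified the $m$ solutions $x_*$ of
\begin{equation}\label{vert}
x_*^m=(-1)^N\,2N\binom{2N}{N}\Big(\frac{m}{2N}\Big)^m
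\end{equation}
as the expected outer vertices of this set. They also noted that their analysis does not show that these points belong to its boundary. Let $\rho_N=|x_*|$, so that $\rho_1=3\cdot2^{-1/3}$.

\begin{theorem}\label{disk}
For all $n,N\geq1$, every zero of $\Q_n^{[N]}(n^\lambda x)$ satisfies $|x|<\rho_N$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $N\geq1$ and every solution $x_*$ of \eqref{vert}, the distance from $x_*$ to the zero set of $\Q_n^{[N]}(n^\lambda x)$ tends to $0$ as $n\to\infty$. In particular, $\rho_N$ is the best possible constant in Theorem \ref{disk}.
\end{theorem}

For $N\geq2$ we thus obtain the circumscribed disk and the outer vertices, though not the full boundary. We do not treat the distribution of zeros in the interior, nor their multiplicities, for which see \cite{WZ}.

Theorems \ref{main} and \ref{disk} follow from a criterion that applies to every odd $V$.

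\begin{theorem}\label{crit}
Let $V$ be an odd polynomial, $n\geq1$ and $b\in\C\setminus\{0\}$. Let $R$ be the odd polynomial determined by
\begin{equation}\label{Rdef}
R\big(-i\sqrt{z^2-1}\,\big)=V(bz)+\mathcal O(z^{-1}),\qquad z\to\infty,
\end{equation}
where $\sqrt{z^2-1}\sim z$, and put
\[
E(\tau)=\coth^n(\tau/2)\,e^{-R(\sech\tau)}.
\]
Suppose that $|E|\geq1$ on $\R\setminus\{0\}$, and that $|E|\leq1$ on $\R+i\theta$ for some $\theta\in(0,\pi/2)$. Then $D_n(V)D_{n-1}(V)\neq0$.
\end{theorem}

The function $E$ plays the role of the exponentiated genus zero effective potential of \cite{BB,BBB}. Under $z=\tanh\tau$, the lines $\R\pm i\theta$ become the two circular arcs of a lens in the sense of Deift and Zhou \cite{DZ}. The steepest descent method needs the jumps on the lens to be small, whereas Theorem \ref{crit} only asks that they be bounded by $1$.

The closest precedent known to us is Bertola's work on the Ablowitz-Segur solutions of \eqref{PII} with $\alpha=0$ \cite{Be}. It computes the norm of a Cauchy operator between two parallel lines by Fourier transform, and places the lines through saddle points. We follow the same strategy for three contours that meet at branch points.

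Section \ref{s2} establishes the three-line inequality and Theorem \ref{crit}. In Section \ref{s3} we compute the effective potential and find suitable lines when $N=1$. Theorems \ref{main} and \ref{disk} are proved in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}. One elementary estimate is deferred to Appendix \ref{app}.

\section{Proof of Theorem \ref{crit}}\label{s2}

We write $\|f\|_y$ for the $L^2$ norm of $f$ on the line $\R+iy$.

\begin{lemma}[Three-line inequality]\label{three}
Let $0<\theta<\pi/2$. Let $f_0$, $f_+$, $f_-$ be holomorphic near the closed strips
\[
|\Im\tau|\leq\theta,\qquad \theta\leq\Im\tau\leq\pi,\qquad -\pi\leq\Im\tau\leq-\theta,
\]
respectively, and of order $\mathcal O(e^{-|\Re\tau|})$ in them. Then
\begin{equation}\label{ineq}
\|f_0\|_0^2+\|f_+\|_{\pi-\theta}^2+\|f_-\|_{\theta-\pi}^2
\leq\|f_+-f_0\|_\theta^2+\|f_-+f_0\|_{-\theta}^2+\|f_+(\cdot+i\pi)-f_-(\cdot-i\pi)\|_0^2.
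\end{equation}
Equality holds only if all three functions vanish identically.
\end{lemma}

\begin{proof}
Let $A(k),B(k),C(k)$ be the Fourier transforms of the restrictions of $f_0,f_+,f_-$ to the three lines on the left of \eqref{ineq}. By Cauchy's theorem, raising a line by $y$ multiplies the transform by $e^{-ky}$. Put $X=e^{k\theta}$ and $Y=e^{k(\pi-2\theta)}$. By Plancherel's theorem, the right side of \eqref{ineq} minus the left side is a positive multiple of the integral over $k\in\R$ of
\[
|YB-X^{-1}A|^2+|Y^{-1}C+XA|^2+|X^{-1}B-XC|^2-|A|^2-|B|^2-|C|^2.
\]
This Hermitian form in $(A,B,C)$ has the matrix
\[
\begin{bmatrix}
X^2+X^{-2}-1&-Y/X&X/Y\\
-Y/X&Y^2+X^{-2}-1&-1\\
X/Y&-1&X^2+Y^{-2}-1
\end{bmatrix}.
\]
Its leading principal minors are
\[
X^2+X^{-2}-1,\qquad (X^2-1)(Y^2-1+X^{-2}-X^{-4}),\qquad (X^2-1)^2(Y^2-1)(1-X^{-4}Y^{-2}).
\]
For $k>0$ we have $X,Y>1$, so all three minors are positive. The form is invariant under $(k,A,B,C)\mapsto(-k,-A,C,B)$. Hence it is positive definite for every $k\neq0$, and both assertions follow.
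\end{proof}

Now assume the hypotheses of Theorem \ref{crit}, and suppose that $D_n(V)D_{n-1}(V)=0$. By \eqref{Dn}, $D_n(V)$ vanishes exactly when there is a polynomial $P\neq0$ of degree less than $n$ such that the odd part of $Pe^V$ is $\mathcal O(w^{2n+1})$. In that case put $P_\pm(z)=P(\pm bz)$. If instead $D_{n-1}(V)=0$, take the corresponding $P$ of degree less than $n-1$ and put $P_\pm(z)=zP(\pm bz)$. In both cases $P_\pm$ are nonzero polynomials of degree less than $n$, and the functions
\[
y_\pm(z)=z^{-n}P_\pm(z)e^{\pm V(bz)},\qquad y_0=y_+-y_-
\]
satisfy $y_0=\mathcal O(z^n)$ at the origin.

Substitute $z=\tanh\tau$ and $p=\sech\tau$, so that $p^2=1-z^2$, and define
\[
f_j(\tau)=y_j(\tanh\tau)\,E(\tau)\sech\tau,\qquad j\in\{0,+,-\}.
\]
These functions are $\mathcal O(e^{-|\Re\tau|})$ as $\Re\tau\to\pm\infty$. In the strips of Lemma \ref{three}, the only possible singularities are the following, and each is removable.
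\begin{itemize}
\item At $\tau=0$, the pole of $E$ of order $n$ is cancelled by the zero of $y_0$.
\item At $\tau=\pm i\pi$, the function $E$ has a zero of order $n$, which cancels the pole of $y_\pm$.
\item At $\tau=\pm i\pi/2$ we have $z=\infty$ and $p=\mp i\sqrt{z^2-1}$. By \eqref{Rdef}, $\pm V(bz)-R(p)$ is bounded there. Hence $y_\pm E=\mathcal O(z^{-1})$, which cancels the simple pole of $\sech\tau$.
\end{itemize}

The shift $\tau\mapsto\tau\pm i\pi$ preserves $z$, changes the sign of $p$, and replaces $E$ by $1/E$. The relation $y_0=y_+-y_-$ therefore gives
\begin{align*}
f_+(\tau)-f_0(\tau)&=-E^2(\tau)f_-(\tau-i\pi),&&\Im\tau=\theta,\\
f_-(\tau)+f_0(\tau)&=-E^2(\tau)f_+(\tau+i\pi),&&\Im\tau=-\theta,\\
f_+(\tau+i\pi)-f_-(\tau-i\pi)&=-E^{-2}(\tau)f_0(\tau),&&\Im\tau=0.
\end{align*}
Since $|E(-\tau)|=|E(\tau)|$, all three multipliers have modulus at most $1$. The right side of \eqref{ineq} is thus at most the left side, and Lemma \ref{three} forces $f_+\equiv0$. This contradicts $P_+\neq0$ and proves Theorem \ref{crit}.

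\section{Sign analysis of the effective potential - preliminary steps}\label{s3}

\subsection{Rescaling and the effective potential}
Let $\kappa_j=4^{-j}\binom{2j}{j}$, so that $\sum_{j\geq0}\kappa_jt^j=(1-t)^{-1/2}$ and $\sum_{j<N}\kappa_j=2N\kappa_N$. Define
\begin{equation}\label{RN}
I_j(p)=\int_0^pq^2(1-q^2)^j\,\d q,\qquad R_N(p)=\frac1{2N\kappa_N}\sum_{j=0}^{N-1}\kappa_{N-1-j}\,I_j(p).
\end{equation}
Thus $R_N$ is a convex combination of the $I_j$, and $R_1=p^3/3$. The effective potential is
\begin{equation}\label{h}
h_N(\tau;\mu)=\frac12\ln\left|\frac{1+p}{1-p}\right|-\Re\big(p+\mu R_N(p)\big),\qquad p=\sech\tau.
\end{equation}
It is affine in the parameter $\mu$, which we relate to $x$ by
\begin{equation}\label{param}
x=2a\Big(1+\frac\mu{2N}\Big),\qquad \mu=(-1)^NN\kappa_N\,a^{-m},\qquad a\in\C\setminus\{0\}.
\end{equation}
For $N=1$ this is the cubic equation of Definition \ref{star}, with $\mu=-1/(2a^3)$. Eliminating $a$ gives
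\begin{equation}\label{K}
K(\mu):=\mu\Big(\frac m{2N+\mu}\Big)^m=\Big(\frac{x_*}x\Big)^m,\qquad \frac{K'(\mu)}{K(\mu)}=\frac{2N(1-\mu)}{\mu(2N+\mu)}.
\end{equation}
In particular, $K$ maps $[0,1]$ increasingly onto itself, with $K'>0$ on $[0,1)$ and $K'(1)=0$.

\begin{proposition}\label{reduce}
Let \eqref{param} hold with $|\mu|\leq1$. If $h_N(\cdot\,;\mu)\leq0$ on $\R+i\theta$ for some $\theta\in(0,\pi/2)$, then
\[
\Q_n^{[N]}(n^\lambda x)\,\Q_{n-1}^{[N]}(n^\lambda x)\neq0\qquad\text{for all }n\geq1.
\]
\end{proposition}

\begin{proof}
Take $V(w)=n^\lambda xw-4^Nw^m/m$ and $b=-in^{1/m}/(2a)$. By \eqref{param},
\[
V(bz)=n\left[-i\Big(1+\frac\mu{2N}\Big)z+\frac{i\mu z^m}{2N\kappa_Nm}\right].
\]
For $p=-i\sqrt{z^2-1}=-iz+\mathcal O(z^{-1})$ we have $p\,\d p=-z\,\d z$. Therefore
\[
\frac{\d R_N(p)}{\d z}=\frac{iz^{2N}(1-z^{-2})^{1/2}}{2N\kappa_N}\sum_{j=0}^{N-1}\kappa_jz^{-2j}
=\frac{i(z^{2N}-\kappa_N)}{2N\kappa_N}+\mathcal O(z^{-2}).
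\]
Since $R_N(p)$ is odd in $z$, no constant of integration appears. So \eqref{Rdef} holds with $R=n(p+\mu R_N)$, and $|E|=e^{nh_N}$.

For real $\tau\neq0$ we have $0<p<1$ and $0\leq R_N(p)\leq p^3/3$. Hence
\[
h_N\geq\operatorname{artanh}p-p-p^3/3\geq0.
\]
The claim now follows from Theorem \ref{crit} and \eqref{JT}.
\end{proof}

\subsection{The edge curve for $N=1$}
In the rest of this section we write $h=h_1$. It has the symmetry
\begin{equation}\label{sym}
h(-\bar\tau;\bar\mu)=h(\tau;\mu),
\end{equation}
and it tends to $0$ as $\Re\tau\to\pm\infty$. Locally it is the real part of a holomorphic function of $\tau$ with derivative
\begin{equation}\label{der}
\frac{\mu\sinh^2\tau-\cosh^2\tau}{\cosh^4\tau\,\sinh\tau}.
\end{equation}

Let $\tau=s+i\theta$ with $\pi/4\leq\theta\leq3\pi/10$, and put $\epsilon=2\theta-\pi/2\in[0,\pi/10]$. Then $\arg\cosh\tau=\xi$ and $\arg\sinh\tau=\pi/2-\eta$, where
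\[
\xi(s)=\arctan(\tanh s\,\tan\theta),\qquad \eta(s)=\arctan(\tanh s\,\cot\theta).
\]
These functions are odd in $s$, with limits $\theta$ and $\pi/2-\theta$ at $+\infty$. They satisfy
\begin{equation}\label{angles}
\xi'=\frac{\cos\epsilon}{\cosh2s-\sin\epsilon}\ \geq\ \eta'=\frac{\cos\epsilon}{\cosh2s+\sin\epsilon}>0,\qquad \tan(\xi-\eta)=\tanh2s\,\tan\epsilon.
\end{equation}

By \eqref{der}, $\tau$ is a saddle point precisely when $\mu=\coth^2\tau$. The critical value $\varphi(\tau)=h(\tau;\coth^2\tau)$ equals the left side of \eqref{edge} at $c=\sech\tau$. This value of $c$ satisfies $c^2=1-1/\mu=1+2a^3$, as in Definition \ref{star}.

\begin{lemma}\label{curve}
There is a continuous even function $\theta_*:\R\to(\pi/4,3\pi/10)$ with $\varphi(s+i\theta_*(s))=0$. The set
\[
\Gamma=\big\{\coth^2(s+i\theta_*(s)):\ s\in\R\big\}\cup\{1\}
\]
is a closed curve in the closed unit disk. It winds once around $0$ and meets $[0,\infty)$ only at $1$.
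\end{lemma}

\begin{proof}
The function $\varphi$ is even in $s$ and tends to $0$ as $s\to\infty$. It is the real part of a holomorphic function with derivative $2/(3\cosh^2\tau\sinh^3\tau)$. If $r>0$ denotes the modulus of this derivative, then
\[
\partial_s\varphi=-r\sin(3\eta-2\xi),\qquad \partial_\theta\varphi=-r\cos(3\eta-2\xi).
\]
For $s\geq0$, \eqref{angles} shows that $3\eta-2\xi=\eta-2(\xi-\eta)$ lies in $[-\pi/5,\pi/4]$. Hence $\partial_\theta\varphi<0$.

If $\theta=\pi/4$, then $\xi=\eta$, so $\partial_s\varphi<0$ for $s>0$. Thus $\varphi>0$ on this line.

If $\theta=3\pi/10$, then $\eta'/\xi'$ is strictly increasing for $s>0$. So $\eta$ is a strictly convex function of $\xi$, running from $(\xi,\eta)=(0,0)$ to $(3\pi/10,\pi/5)$. This gives $3\eta<2\xi$ and $\partial_s\varphi>0$ for $s>0$. Thus $\varphi<0$ on this line.

The existence and continuity of $\theta_*$ follow. Finally, $|\coth\tau|\leq1$ for the values of $\theta$ under consideration, and $\coth^2\tau\to1$ as $s\to\pm\infty$. The argument $2(\xi+\eta)-\pi$ of $\coth^2\tau$ stays in $(-2\pi,0)$. It tends to $-2\pi$ as $s\to-\infty$ and to $0$ as $s\to+\infty$.
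\end{proof}

\subsection{Lines through the saddle point}
For $\mu\in\Gamma\setminus\{1\}$, a saddle point lies on the zero level of $h$. We show that $h$ is nonpositive on the whole horizontal line through it.

\begin{proposition}\label{line}
For each $\mu_0\in\Gamma$ there is $\theta\in[\pi/4,3\pi/10]$ such that $h(\cdot\,;t\mu_0)\leq0$ on $\R+i\theta$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Since $h$ is affine in $\mu$, it suffices to consider $t=0$ and $t=1$.

For $t=0$ and any $\theta\in[\pi/4,3\pi/10]$, formula \eqref{der} shows that $\partial_sh$ is a positive multiple of $\sin(2\xi-\eta)$. This has the sign of $s$. As $h$ vanishes at $s=\pm\infty$, we get $h\leq0$.

For $t=1$, first let $\mu_0=\coth^2\tau_0$, where $\tau_0=s_0+i\theta$ and $\theta=\theta_*(s_0)$. By \eqref{sym} we may assume $s_0\geq0$. The function $g(s)=h(s+i\theta;\mu_0)$ vanishes at $s_0$ and at $\pm\infty$. Expression \eqref{der} factors as
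\[
\sinh(s-s_0)\,W,\qquad W=\frac{\sinh(\tau+\tau_0)}{\sinh^2\tau_0\,\cosh^4\tau\,\sinh\tau}.
\]
Moreover, $\sinh(\tau+\tau_0)=i\cosh(s+s_0+i\epsilon)$ has argument $\pi/2+\omega$, where
\[
\omega(s)=\arctan\big(\tanh(s+s_0)\tan\epsilon\big),\qquad \omega'(s)=\frac{\sin2\epsilon}{\cosh2(s+s_0)+\cos2\epsilon}\leq\tan\epsilon.
\]
Adding up the arguments, we find
\begin{equation}\label{gprime}
g'(s)=-|W|\sinh(s-s_0)\cos\chi(s),\qquad \chi=4\xi-\eta-\omega-2\eta(s_0).
\end{equation}
We need four properties of $\chi$.

\emph{(i) $|\chi|<3\pi/2$ everywhere.} The odd function $4\xi-\eta$ is increasing, with limit $5\theta-\pi/2$. Also $|\omega|\leq2\theta-\pi/2$ and $0\leq2\eta(s_0)<\pi-2\theta$. Hence $|\chi|<5\theta\leq3\pi/2$.

\emph{(ii) $\chi<-\pi/2$ where $\tanh s\leq-3/4$.} There $|\xi|\geq\arctan(3/4)>\pi/5$. Therefore
\[
\chi\leq-3|\xi|+\epsilon<-\frac{3\pi}5+\frac\pi{10}=-\frac\pi2.
\]

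\emph{(iii) $\chi'>0$ where $\tanh s\geq-3/4$.} By \eqref{angles}, $\chi'\geq3\xi'-\omega'$. If $s\geq0$, then $\omega'\leq\xi'$, because $s_0\geq0$ and $\sin2\epsilon\leq\cos\epsilon$. If $-3/4\leq\tanh s\leq0$, then $\cosh2s<4$, and so
\[
3\xi'>\tfrac34\cos\tfrac\pi{10}>\tan\tfrac\pi{10}\geq\omega'.
\]

\emph{(iv) $0\leq\chi(s_0)<\pi/2$.} By \eqref{angles}, $\omega(s_0)=\xi(s_0)-\eta(s_0)\in[0,\epsilon]$. Thus $\chi(s_0)=\xi(s_0)+2\omega(s_0)$. This is nonnegative and less than $\theta+2\epsilon=5\theta-\pi\leq\pi/2$.

By (i)--(iv), the set where $\cos\chi>0$ is an interval containing $s_0$. So \eqref{gprime} shows that, on each of $(-\infty,s_0]$ and $[s_0,\infty)$, the function $g$ is first nonincreasing and then nondecreasing. It vanishes at both ends of each interval, and therefore $g\leq0$.

The remaining case $\mu_0=1$ follows by letting $s_0\to\infty$ along a sequence for which $\theta_*(s_0)$ converges.
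\end{proof}

\section{Completion of the sign analysis - proof of Theorems \ref{main} and \ref{disk}}\label{s4}

\subsection{Proof of Theorem \ref{main}}
Let $\Omega$ be the complement of $\overline\Delta$ in the Riemann sphere. It is connected. The function $\mu(x)=-1/(2a(x)^3)$ is continuous on $\overline\Omega$, with $\mu(\infty)=0$.

We claim that $\mu(\Omega)$ does not meet $\Gamma$. If $x\in\Omega$ lies on one of the rays through the vertices, then $\mu(x)\in(0,1)$ by \eqref{K}, and $\Gamma$ avoids this interval. At every other finite point of $\Omega$, equation \eqref{edge} fails by Definition \ref{star}. On the other hand, \eqref{edge} holds whenever $\mu\in\Gamma$. This proves the claim.

It follows that $\mu(\overline\Omega)$ lies in the closure of the component of $\C\setminus\Gamma$ that contains $0$. This component is bounded, because $\Gamma$ winds around $0$.

Now let $x\in\C\setminus\Delta$. The half-line $\{t\mu(x):t\geq1\}$ must meet $\Gamma$, since otherwise $\mu(x)$ would belong to the unbounded component. So $\mu(x)=t\mu_0$ for some $\mu_0\in\Gamma$ and $t\in(0,1]$. In particular $|\mu(x)|\leq1$. Propositions \ref{line} and \ref{reduce} give
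\[
\Q_n(n^{2/3}x)\,\Q_{n-1}(n^{2/3}x)\neq0\qquad\text{for all }n\geq1.\qquad\qed
\]

\subsection{Proof of Theorem \ref{disk}}
Let $|x|\geq\rho_N$. The map
\[
\mu\mapsto\Big(\frac{x_*}x\Big)^m\Big(\frac{2N+\mu}m\Big)^m
\]
sends the closed unit disk into itself. It therefore has a fixed point $\mu$, which is nonzero. Then \eqref{param} holds with $a=Nx/(2N+\mu)$.

We first locate $\mu$. Put $r=|\mu|$. The fixed point equation gives
\[
r^{2/m}\leq\Big|1-\frac{1-\mu}m\Big|^2=1-\frac{1-r^2}m-\frac{m-1}{m^2}|1-\mu|^2.
\]
Taylor's formula for $t^{1/m}$ at $t=1$ turns this into
\[
|1-\mu|^2\leq\int_{r^2}^1(t-r^2)\,t^{1/m-2}\,\d t\leq\int_{r^2}^1(t-r^2)\,t^{-2}\,\d t=r^2-1-2\ln r.
\]
Since $|1-\mu|^2=1-2\Re\mu+r^2$, the point $\mu$ belongs to the Szeg\H o domain
\begin{equation}\label{szego}
|\mu|\leq1,\qquad |\mu|\leq e^{\Re\mu-1}.
\end{equation}

We now take $\theta=\pi/4$. On the line $\R+i\pi/4$, the number $v=\tanh^2\tau$ has modulus $1$, and $p=\sqrt{1-v}$ with $\Re p>0$. Since $R_N$ is a convex combination of the $I_j$, Lemma \ref{beta} below gives $h_N(\cdot\,;\mu)\leq0$ on this line. Proposition \ref{reduce} completes the proof. \qed

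\section{Asymptotics for power sums: proof of Theorem \ref{sharp}}\label{s5}

Define $u(x;n)$ by \eqref{rat} with $\Q_n^{[N]}$ in place of $\Q_n$. By \cite{CM} and \cite[Section 2]{BBB}, it solves
\[
\Big(\frac\d{\d x}+2u\Big)\mathcal L_N[u'-u^2]=xu+n.
\]
Here $\mathcal L_0=\frac12$, and the Lenard polynomials are determined by
\[
(\mathcal L_{j+1}[f])'=(\partial^3+4f\partial+2f')\mathcal L_j[f],\qquad \mathcal L_{j+1}[0]=0.
\]
By induction, $\mathcal L_N[f]$ is homogeneous of weight $2N$ when $f$ has weight $2$ and $\partial$ has weight $1$. Its derivative-free term is $\frac12\binom{2N}Nf^N$. Consequently $U_n(x)=n^{-1/m}u(n^\lambda x;n)$ satisfies
\begin{equation}\label{Un}
1+xU_n=(-1)^N\binom{2N}NU_n^m+\sum_{d=1}^{2N}n^{-d}\,\mathcal P_d[U_n].
\end{equation}
The $\mathcal P_d$ are differential polynomials independent of $n$, and each of their monomials contains $m-d$ factors and $d$ derivatives.

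Expand $U_n=-\sum_{k\geq0}\gamma_k(n)x^{-k-1}$ at infinity. Equation \eqref{Un} determines the $\gamma_k(n)$ recursively as polynomials in $1/n$. Their limits $\gamma_k$ are the coefficients of the germ $U=-\sum_k\gamma_kx^{-k-1}$ that solves
\[
1+xU=(-1)^N\binom{2N}NU^m.
\]
With $a=-1/(2U)$, this equation is \eqref{param}. So $\mu=(-1)^{N+1}2N\binom{2N}NU^m$ satisfies \eqref{K} and vanishes at infinity.

Let $S_k(n)$ be the $k$-th power sum of the zeros of $\Q_n^{[N]}$. By \eqref{rat},
\[
S_k(n)-S_k(n-1)=\gamma_k(n)\,n^{1+\lambda k},\qquad\text{so}\qquad \frac{S_k(n)}{n^{2+\lambda k}}\longrightarrow\frac{\gamma_k}{2+\lambda k}.
\]
The quotients on the right are the Laurent coefficients of
\[
G_n(x)=n^{-2}\frac\d{\d x}\ln\Q_n^{[N]}(n^\lambda x).
\]
Furthermore, $|G_n(x)|$ is at most the reciprocal of the distance from $x$ to the zeros of $\Q_n^{[N]}(n^\lambda\,\cdot\,)$.

Suppose that an open disk $\mathcal D$ centered at $x_*$ is free of such zeros for infinitely many $n$. By Theorem \ref{disk} and Montel's theorem, a subsequence of the $G_n$ converges on $\mathcal D\cup\{|x|>\rho_N\}$ to a holomorphic function $G$. Comparing Laurent coefficients gives
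\[
U=\lambda xG'-(2-\lambda)G.
\]
Hence $U$ and $\mu$ extend holomorphically to this set, and \eqref{K} continues to hold.

On the ray $x=x_*/t$ with $0<t<1$, the solution of \eqref{K} that vanishes at infinity is the inverse of $K|_{[0,1]}$ evaluated at $t^m$. Therefore $\mu(x_*)=1$. Differentiating \eqref{K} at $x_*$ now gives
\[
0=K'(1)\,\mu'(x_*)=-m/x_*,
\]
a contradiction. \qed

\appendix
\section{An estimate on the unit circle}\label{app}

\begin{lemma}\label{beta}
Let $\mu$ satisfy \eqref{szego}, let $j\geq0$, and let $p=\sqrt{1-v}$ with $|v|=1$, $v\neq1$ and $\Re p>0$. Then
\[
\frac12\ln\left|\frac{1+p}{1-p}\right|-\Re\big(p+\mu I_j(p)\big)\leq0.
\]
\end{lemma}

\begin{proof}
After complex conjugation we may assume $v=e^{-i\phi}$ with $0<\phi\leq\pi$. Then
\[
\sigma:=|p|^2=2\sin(\phi/2),\qquad \beta:=\arg p=\frac{\pi-\phi}4.
\]
Put $L(\phi)=\Re p-\frac12\ln|(1+p)/(1-p)|$. Differentiating in $\phi$, we get
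\[
L'=\tfrac12|p|\sin\beta,\qquad \big(\tfrac13|p|^3\big)'=\tfrac12|p|\sin2\beta.
\]
The ratio $1/(2\cos\beta)$ of these derivatives decreases in $\phi$. Both functions vanish at $\phi=0$, so $L\geq|p|^3/(6\cos\beta)$. It therefore suffices to prove
\begin{equation}\label{goal}
-\Re\big(\mu e^{3i\beta}M_j\big)\leq\frac1{2\cos\beta},\qquad M_j=\frac{3I_j(p)}{p^3}=\int_0^13t^2(1-t^2p^2)^j\,\d t.
\end{equation}
The points $1-t^2p^2$ lie on the chord from $1$ to $v$. In particular $|M_j|\leq1$. So \eqref{goal} holds if $|\mu|\leq1/2$, and also if $|M_j|\leq1/2$. Put $k=j+1$.

\smallskip
\emph{Case 1: $k\phi\leq3\pi/2$.} We may assume $|\mu|>1/2$. Write $\mu=\mu_1+i\mu_2$ and $d=1-\mu_1$. By \eqref{szego}, $0\leq d<\ln2<4/5$, and
\[
\mu_2^2\leq e^{-2d}-(1-d)^2\leq d^2-\tfrac43d^3+\tfrac23d^4\leq\big(d-\tfrac12d^2\big)^2.
\]
Thus $0\leq\mu_1\leq1$ and $|\mu_2|\leq(1-\mu_1^2)/2$.

Points of the chord have modulus at most $1$ and argument in $[-\phi,0]$. Hence $-e^{3i\beta}M_j$ is an average of numbers $\varrho e^{-i\psi}$ with $0\leq\varrho\leq1$ and
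\[
\frac\pi2-\beta\ \leq\ \pi-3\beta\ \leq\ \psi\ \leq\ \pi-3\beta+j\phi\ \leq\ \frac{3\pi}2+\beta.
\]
For such $\psi$,
\[
\Re(\mu e^{-i\psi})\leq\mu_1\cos\psi+\tfrac12(1-\mu_1^2)|\sin\psi|.
\]
If $\cos\psi\leq0$, the right side is at most $1/2$. Otherwise $|\sin\psi|\geq\cos\beta$, and maximizing over $\mu_1$ gives the bound $1/(2|\sin\psi|)\leq1/(2\cos\beta)$. This proves \eqref{goal}.

\smallskip
\emph{Case 2: $k\phi>3\pi/2$.} Then $k\geq2$, and we show that $|M_j|<1/2$.

For $k=2$ we have $\phi>3\pi/4$ and $M_1=(2+3v)/5$. So $|M_1|^2=(13+12\cos\phi)/25<1/4$.

For $k\geq3$, write $I_j=\frac12\int_v^1\sqrt{1-t}\;t^{k-1}\d t$ and integrate along the two radii that meet at $0$. The real radius contributes $B_k/(2k)$, where Wallis' inequality gives
\[
B_k=\prod_{l=1}^k\frac{2l}{2l+1}\leq\sqrt{\frac\pi{4k}}.
\]
On the other radius, $|1-\varrho v|^2=(1-\varrho)^2+\varrho\sigma^2$. Jensen's inequality for the probability measure $k\varrho^{k-1}\d\varrho$ on $[0,1]$ then yields
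\[
|M_j|\leq\frac3{2k\sigma}\left[\frac{B_k}{\sqrt\sigma}+\Big(\frac k{k+1}+\frac2{(k+1)(k+2)\sigma^2}\Big)^{1/4}\right].
\]
If $k=3$, then $\sigma>\sqrt2$ and $B_3=16/35$. The bracket is less than $0.4+1$, so $|M_2|<1.4/(2\sqrt2)<1/2$.

If $k\geq4$, then $y=k\sigma$ satisfies $y>2k\sin\frac{3\pi}{4k}\geq8\sin\frac{3\pi}{16}>4.4$. Therefore
\[
|M_j|\leq\frac3{2y}\left[\sqrt{\frac\pi{4y}}+1+\frac1{2y^2}\right]<\frac3{8.8}\,(0.43+1.03)<\frac12.\qedhere
\]
\end{proof}

\end{document}
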